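\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cH}{\mathcal H}
\newcommand{\hh}{\mathsf h}
\newcommand{\ii}{\mathsf i}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title[Bures geometry along arbitrary curves]{Bures Geometry along Arbitrary Curves of States: the Pythagorean Law and Differentiable Implementations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alberti's Pythagorean law expresses the Bures dilation of a curve of states on a unital $\mathsf C^*$-algebra through the tangent form and a defect term. It assumes that the curve is implemented by a differentiable family of vectors. Here this assumption is removed, and it is determined when it holds. A Pythagorean law is proved for every weak$^*$ differentiable curve. For every twice differentiable curve the dilation is a limit and is calculated from the first two derivatives alone. Alberti's defect term vanishes outside a countable set of parameters. Necessary and sufficient conditions are given for an implementation which is differentiable at one point, and for one which is continuously differentiable throughout. The latter exists whenever the second derivative of the curve is Dini continuous. On every infinite dimensional algebra the Dini condition is sharp.
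\end{abstract}
\maketitle
\tableofcontents

\section{Basic settings}
\subsection{The problem}
Let $M$ be a unital $\mathsf C^*$-algebra with state space $\mathcal S(M)$. A vector $\varphi$ in a unital $^*$-representation $\{\pi,\cH\}$ \emph{implements} the positive form $\nu$ if $\nu(x)=\langle\pi(x)\varphi,\varphi\rangle$ for all $x\in M$. The Bures distance \cite{Bures} of two positive forms is
\[
d_B(\nu,\varrho)=\inf\|\varphi-\zeta\|,
\]
where $\varphi$ and $\zeta$ implement $\nu$ and $\varrho$ in a common representation. The subject of this paper is the behaviour of
\[
D_t=\frac{d_B(\nu_t,\nu)}{|t|}
\]
along a curve of states $(\nu_t)$ with $\nu_0=\nu$ and derivative $f$ at $t=0$.

The main theorem of Alberti \cite[Theorems 3.19 and 6.2]{A} is the following. Suppose that the $\nu_t$ are implemented by vectors $\varphi_t=\varphi+t\psi+o(t)$. Then
\begin{equation}\label{alberti}
\limsup_{t\to0}D_t^2=\|f\|_\nu^2+\|qq'\psi\|^2,
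\end{equation}
and this number is the infimum of $\|\psi\|^2$ over all such implementations. Here $\|\cdot\|_\nu$ is the tangent norm recalled below, and $q,q'$ project onto the orthogonal complements of $\pi(M)'\varphi$ and $\pi(M)\varphi$. The case $\lim D_t=\|f\|_\nu$ is called the \emph{Finslerian law}.

Both the hypothesis of \eqref{alberti} and its last term refer to vectors which are not given together with the curve. For density operators $\varrho_t$ the obvious candidate $\sqrt{\varrho_t}$ need not be differentiable \cite[Appendix F]{A}. So one wants to know what is true without the hypothesis, and which curves satisfy it.

For matrices both questions are well understood. \v Safr\'anek \cite{Saf} expressed the defect of a $C^2$-curve through the second derivatives of its vanishing eigenvalues, see also \cite{ZJ}. He also proved that the Bures speed is continuous, noting in a footnote that his proof of this needs finitely many eigenvalues. By a theorem of Parusi\'nski and Rainer \cite[Theorem 2]{PR} on orbit spaces of compact groups, every $C^2$-curve of density matrices has a $C^1$-implementation. For commutative $M$ one is in the setting of differentiability in quadratic mean \cite{LeCam,vdV}, a quantum version of which appears in \cite{FY}. That second order smoothness is a borderline for finiteness of the classical Fisher information is visible in \cite[Section 4]{BCG}. We treat arbitrary $M$, where neither eigenvalue perturbation nor compactness is available.

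\subsection{Conventions}
Put $N=M^{**}$. Bounded forms and representations are extended normally to $N$, and we write $x\varphi$ for $\pi(x)\varphi$. The subscript $\hh$ indicates the hermitian part, $[\,\cdot\,]$ the norm closure, and $\|\cdot\|_1$ the norm of $M^*$. The Jordan decomposition of a hermitian form is $\mu=\mu_+-\mu_-$, and $|\mu|=\mu_++\mu_-$. Scalar products are linear in the first argument, and
\[
\omega_{\psi,\varphi}(x)=\langle x\psi,\varphi\rangle,\qquad \omega_\varphi=\omega_{\varphi,\varphi}.
\]
For a hermitian form $f$ let
\begin{equation}\label{norm}
\|f\|_\nu^2=\sup_{a\in M_\hh}\bigl(f(a)-\nu(a^2)\bigr)\in[0,\infty].
\end{equation}
For $f(\mathsf 1)=0$ this is Alberti's tangent norm, by Lemma \ref{xi} below and \cite[Theorem 5.11]{A}. The number $4\|f\|_\nu^2$ is the quantum Fisher information.

A \emph{curve} is any map $\gamma:I\ni t\mapsto\nu_t\in\mathcal S(M)$ on an open interval. Its \emph{tangent form} $f_t$ is the weak$^*$ derivative, where this exists. The support of $\nu_t$ in $N$ is $p_t$, and $q_t=\mathsf 1-p_t$. The subscript is dropped for $t=0$. This agrees with the use of $q$ in \eqref{alberti}.

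An \emph{implementation} is a family $(\varphi_t)$ in one representation with $\omega_{\varphi_t}=\nu_t$. The curve is \emph{implementable at $s$} if near $s$ it has an implementation which is differentiable at $s$. This is the hypothesis of \eqref{alberti}. The term \emph{$C^1$-implementation} is reserved for one which is continuously differentiable on all of $I$.

\subsection{An outline of the main results}
A tangent form with $\|f\|_\nu<\infty$ determines a quadratic curve of positive forms $\nu_t^f$, see \eqref{model}. For every curve with tangent form $f$ we prove the Pythagorean law
\[
d_B(\nu_t,\nu)^2=t^2\|f\|_\nu^2+d_B(\nu_t,\nu_t^f)^2+o\bigl(t^2+|t|\,d_B(\nu_t,\nu)\bigr)
\]
(Theorem \ref{pyth}). If $\|f\|_\nu=\infty$, then $D_t\to\infty$.

Theorem \ref{point} characterizes implementability at a point in terms of the states. It also shows that in \eqref{alberti} the upper limit is a limit and that the infimum is attained. If $\nu_t=\nu+tf+t^2g+o(t^2)$ in norm, then, with no further assumption,
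\begin{equation}\label{second}
\lim_{t\to0}D_t^2=\sup_{a\in(pNp)_\hh}\bigl(f(a)-\nu(a^2)\bigr)+g(q).
\end{equation}
Such a curve is implementable at $0$ exactly if this number is finite (Theorem \ref{twice}).

Along any curve, the last term of \eqref{alberti} is non-zero for at most countably many parameters (Theorem \ref{count}). Every curve which is absolutely continuous for $d_B$ has a horizontal implementation and obeys the Finslerian law almost everywhere (Theorem \ref{length}).

Theorem \ref{global} is a necessary and sufficient condition for a $C^1$-implementation to exist. The speed of this implementation can be made uniformly as close to the Bures speed as desired. The condition holds for every $C^2$-curve whose second derivative has a modulus of continuity $m$ with
\begin{equation}\label{dini}
\int_0^1\frac{m(u)}u\,du<\infty
\end{equation}
(Theorem \ref{smooth}), in particular for every curve of class $C^{2,\alpha}$, $\alpha>0$. If $\dim M=\infty$, then for each concave modulus violating \eqref{dini} there is a counterexample (Example \ref{sharp}). Thus the two finite dimensional results on $C^2$-curves mentioned above, continuity of the speed and existence of a $C^1$-implementation, fail in infinite dimensions, and \eqref{dini} is exactly what restores them.

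\section{Bures distance and tangent forms}
\subsection{Some basic results}
On the positive forms $d_B$ is a metric, the infimum defining it is attained, and
\begin{equation}\label{ps}
d_B(\nu,\varrho)^2\le\|\nu-\varrho\|_1 .
\end{equation}
See \cite{Bures,Araki} and \cite[Remark 2.4, Theorem 2.13, Corollary 2.16]{A}. For states,
\begin{equation}\label{dual}
d_B(\nu,\varrho)^2=\sup\bigl\{2-\nu(x)-\varrho(x^{-1}):\ x\in M_+\text{ invertible}\bigr\}.
\end{equation}
This is Alberti's formula $1-\frac12d_B(\nu,\varrho)^2=\inf_x\sqrt{\nu(x)\varrho(x^{-1})}$ \cite[Lemma 2.2]{A} after rescaling $x$.

To \emph{enlarge} a representation means to add a direct summand. Any family of enlargements can be carried out at once, by adding all the summands. Suppose $\varphi\in\cH$ and $\tilde\varphi\in\tilde\cH$ implement the same form. Then $x\tilde\varphi\mapsto x\varphi$ is a unitary equivalence of the cyclic subspaces. Hence $\tilde\cH$ embeds into the enlargement $\cH\oplus(\tilde\cH\ominus[M\tilde\varphi])$, with $\tilde\varphi$ going to $\varphi$. We call this \emph{identifying} $\tilde\varphi$ with $\varphi$.

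\begin{lemma}\label{basic}
Let $\nu,\varrho,\tau,\sigma$ be positive forms, and let $p$ be the support of $\nu$.
\begin{enumerate}
\item If $\varphi$ implements $\nu$, then after enlargement some $\zeta$ implements $\varrho$ with $\|\zeta-\varphi\|=d_B(\nu,\varrho)$.
\item $|\nu(x^*x)^{1/2}-\varrho(x^*x)^{1/2}|\le\|x\|\,d_B(\nu,\varrho)$ for $x\in N$.
\item $d_B(\nu+\tau,\varrho+\tau)\le d_B(\nu,\varrho)$.
\item If $\sigma(p)=0$, then $d_B(\nu,\tau+\sigma)^2\ge d_B(\nu,\tau)^2+\sigma(\mathsf 1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), identify $\varphi$ with one member of a minimizing pair. Item (2) is the triangle inequality for $\|x\,\cdot\,\|$, and (3) follows by taking direct sums. For (4), implement $\tau+\sigma$ by $\zeta_1\oplus\zeta_2$, where $\omega_{\zeta_1}=\tau$ and $\omega_{\zeta_2}=\sigma$. By (1), choose $\varphi$ implementing $\nu$ at minimal distance from this vector. Since $p\varphi=\varphi$ and $p\zeta_2=0$, we have $\zeta_2\perp\zeta_1-\varphi$. Thus $\|\zeta_1+\zeta_2-\varphi\|^2=\|\zeta_1-\varphi\|^2+\sigma(\mathsf 1)$.
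\end{proof}

\subsection{The vector belonging to a tangent form}
Let $\varphi$ implement $\nu$. With respect to $\re\langle\cdot,\cdot\rangle$ there is the orthogonal decomposition
\begin{equation}\label{decomp}
\cH=[M_\hh\varphi]\oplus \ii[\pi(M)'_\hh\varphi]\oplus qq'\cH,
\end{equation}
see \cite[Lemma 3.8 and the proof of Lemma 3.11]{A}. By Kaplansky's density theorem $[M_\hh\varphi]=[N_\hh\varphi]$. The projection $q$ annihilates the second summand. We say that $\psi$ \emph{represents} the hermitian form $f$ at $\varphi$ if $f=\omega_{\psi,\varphi}+\omega_{\varphi,\psi}$. Equivalently, $f(a)=2\re\langle\psi,a\varphi\rangle$ for all $a\in M_\hh$.

The next lemma is essentially \cite[Theorem 5.11]{A}.
\begin{lemma}\label{xi}
A hermitian form $f$ is represented at $\varphi$ if, and only if, $\|f\|_\nu<\infty$. In this case all representing vectors have the same component $\xi=\xi(f,\varphi)$ in $[M_\hh\varphi]$, the vector $\xi$ represents $f$, and $\|\xi\|=\|f\|_\nu$. Moreover, $p\xi\in[(pNp)_\hh\varphi]$ and
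\begin{equation}\label{pxi}
\|p\xi\|^2=\sup_{a\in(pNp)_\hh}\bigl(f(a)-\nu(a^2)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Rescaling $a$ in \eqref{norm} gives $|f(a)|\le2\|f\|_\nu\|a\varphi\|$ if $\|f\|_\nu<\infty$. The Riesz theorem then provides a unique representing vector in $[M_\hh\varphi]$. Conversely, if $\psi$ represents $f$, so does its component $\xi$, and
\[
f(a)-\nu(a^2)=\|\xi\|^2-\|\xi-a\varphi\|^2\qquad(a\in N_\hh).
\]
Hence $\|f\|_\nu=\|\xi\|$. If $a_n\varphi\to\xi$, then $pa_np\varphi\to p\xi$. For $a\in(pNp)_\hh$ the last display remains true with $p\xi$ in place of $\xi$, and \eqref{pxi} follows.
\end{proof}
Up to unitary equivalence on $[M\varphi]$, the pair $(\varphi,\xi)$ depends on $\nu$ and $f$ only. Hence so do the positive forms
\begin{equation}\label{model}
\nu_t^f=\omega_{\varphi+t\xi}=\nu+tf+t^2\omega_\xi .
\end{equation}
If $\chi\perp[M\varphi]$, then $\omega_{\varphi+t(\xi+\chi)}=\nu_t^f+t^2\omega_\chi$.

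\section{The Bures distance along a curve}
\subsection{The Pythagorean law without implementation}
For later use, normalization is not required in the first theorem.

\begin{theorem}\label{pyth}
Let $\nu_t$ be positive forms with $(\nu_t-\nu)/t\to f$ in the weak$^*$ topology. If $\|f\|_\nu=\infty$, then $D_t\to\infty$. Otherwise, with $E_t=d_B(\nu_t,\nu_t^f)/|t|$,
\begin{equation}\label{law}
D_t^2=\|f\|_\nu^2+E_t^2+o(1+D_t)\qquad(t\to0).
\end{equation}
In particular, $\limsup D_t^2=\|f\|_\nu^2+\limsup E_t^2$, the same holds for the lower limits, and the Finslerian law is equivalent to $E_t\to0$.
\end{theorem}
\begin{proof}
By uniform boundedness $\|\nu_t-\nu\|_1=O(t)$, so $tD_t\to0$ by \eqref{ps}. Fix $\varphi$ implementing $\nu$. Suppose that $\varphi+t\eta_t$ implements $\nu_t$ and $t\eta_t\to0$. For $a\in M_\hh$,
\begin{equation}\label{weak}
2\re\langle\eta_t,a\varphi\rangle=\frac{\nu_t(a)-\nu(a)}t-t\langle a\eta_t,\eta_t\rangle=f(a)+o(1+\|\eta_t\|).
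\end{equation}
By Lemma \ref{basic}\,(1) we may choose $\|\eta_t\|=D_t$. If $D_t$ is bounded along a null sequence, a weak cluster point of the $\eta_t$ represents $f$. This proves the first assertion.

Let $\|f\|_\nu<\infty$. Approximating $\xi$ by vectors $a\varphi$, we get from \eqref{weak} that $\re\langle\eta_t-\xi,\xi\rangle=o(1+\|\eta_t\|)$. Hence
\begin{equation}\label{expand}
\|\eta_t\|^2=\|f\|_\nu^2+\|\eta_t-\xi\|^2+o(1+\|\eta_t\|).
\end{equation}
For every choice of $\eta_t$ we have $\|\eta_t\|\ge D_t$ and $\|\eta_t-\xi\|\ge E_t$. The choice $\|\eta_t\|=D_t$ therefore gives ``$\ge$'' in \eqref{law}. By Lemma \ref{basic}\,(1) we may also choose $\|\eta_t-\xi\|=E_t$. Since $|D_t-E_t|\le\|\xi\|$, we then have $\|\eta_t\|\le D_t+2\|\xi\|$. So \eqref{expand} applies again and gives ``$\le$''.
\end{proof}

\subsection{When is a curve implementable at a state?}
Implementability at $0$ requires $f$ to exist with $\|f\|_\nu<\infty$, by Lemma \ref{xi}. The remaining obstruction is described next. Condition (3) below is modelled on Le Cam's description of differentiability in quadratic mean \cite{LeCam}, with $t^2\sigma$ in the role of the singular part.

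\begin{theorem}\label{point}
Let $\gamma$ have a tangent form $f$ at $0$, with $\|f\|_\nu<\infty$. The following are equivalent.
\begin{enumerate}
\item $\gamma$ is implementable at $0$.
\item There is a positive form $\sigma$ with $\sigma(p)=0$ and $d_B(\nu_t,\nu_t^f+t^2\sigma)=o(t)$.
\item There is a positive form $\sigma$ with $\sigma(p)=0$ such that
\[
\|(\nu_t-t^2\sigma)_-\|_1=o(t^2),\qquad\limsup_{t\to0}D_t^2\le\|f\|_\nu^2+\sigma(\mathsf 1).
\]
\end{enumerate}
The form $\sigma$ is unique, and $\sigma=\omega_{qq'\psi}$ for every implementation $\varphi+t\psi+o(t)$. One has
\begin{equation}\label{limit}
\lim_{t\to0}D_t^2=\|f\|_\nu^2+\sigma(\mathsf 1),\qquad
\lim_{t\to0}t^{-2}\nu_t(q\,\cdot\,q)=\omega_{q\xi}+\sigma\quad\text{in norm}.
\end{equation}
For each $\varphi$ implementing $\nu$ there is, after enlargement, an implementation
\begin{equation}\label{normal}
\varphi_t=\varphi+t(\xi+\chi)+o(t),\qquad \chi\perp[M\varphi],\quad\omega_\chi=\sigma .
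\end{equation}
Its tangent vector has the minimal possible norm $\lim D_t$.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). Let $\varphi_t=\varphi+t\psi+o(t)$, and decompose $\psi=\xi+\eta+\chi$ according to \eqref{decomp}. For $b\in\pi(M)'_\hh$ the vector
\[
e^{-\ii tb}\varphi_t=\varphi+t(\psi-\ii b\varphi)+o(t)
\]
implements $\nu_t$. Hence $\limsup d_B(\nu_t,\nu_t^f+t^2\omega_\chi)/|t|\le\|\eta-\ii b\varphi\|$, which is as small as we please. So (2) holds with $\sigma=\omega_\chi$.

(2)$\Rightarrow$(1). Implement $\sigma$ by $\chi$ in a new summand, and apply Lemma \ref{basic}\,(1) to the vectors $\varphi+t(\xi+\chi)$. This gives \eqref{normal}. It follows that $q\varphi_t/t\to q\xi+\chi$, which yields the second formula of \eqref{limit} and the uniqueness of $\sigma$. It also follows that $\limsup D_t\le\|\xi+\chi\|$. For the opposite bound, Lemma \ref{basic}\,(4) gives
\[
d_B(\nu,\nu_t^f+t^2\sigma)^2\ge d_B(\nu,\nu_t^f)^2+t^2\sigma(\mathsf 1),
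\]
and $d_B(\nu,\nu_t^f)/|t|\to\|f\|_\nu$ by Theorem \ref{pyth}. This proves \eqref{limit}. Every tangent vector $\psi$ obeys $\|\psi\|\ge\lim D_t$, by the definition of $d_B$.

(2)$\Rightarrow$(3). By Lemma \ref{basic}\,(2), $\nu_t(e)^{1/2}\ge|t|\sigma(e)^{1/2}-o(t)$, uniformly over the projections $e\in N$. Thus $\sup_e(t^2\sigma-\nu_t)(e)=o(t^2)$, which is the first condition. The second one is contained in \eqref{limit}.

(3)$\Rightarrow$(2). Put $\tau_t=(\nu_t-t^2\sigma)_+$. Then $\|\tau_t+t^2\sigma-\nu_t\|_1=o(t^2)$, so $d_B(\nu_t,\tau_t+t^2\sigma)=o(t)$ by \eqref{ps}. Lemma \ref{basic}\,(4) now gives $\limsup d_B(\nu,\tau_t)/|t|\le\|f\|_\nu$. The family $(\tau_t)$ has the derivative $f$ at $0$, so Theorem \ref{pyth} yields $d_B(\tau_t,\nu_t^f)=o(t)$. Add $t^2\sigma$ to both arguments and use Lemma \ref{basic}\,(3).
\end{proof}

If $\gamma$ is implementable at $s$, we write $\sigma_s$ for the form just obtained, and
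\[
\kappa(s)=\sigma_s(\mathsf 1)^{1/2},\qquad
v(s)=\lim_{t\to s}\frac{d_B(\nu_t,\nu_s)}{|t-s|}=\sqrt{\|f_s\|_{\nu_s}^2+\kappa(s)^2}.
\]
We call $v(s)$ the \emph{Bures speed}.

\subsection{Twice differentiable curves}
\begin{theorem}\label{twice}
Suppose $\nu_t=\nu+tf+t^2g+o(t^2)$ in norm. Then \eqref{second} holds in $[0,\infty]$. The curve is implementable at $0$ if, and only if, the limit in \eqref{second} is finite, and this is the case if, and only if, $\|f\|_\nu<\infty$. One then has
\[
\sigma=g(q\,\cdot\,q)-\omega_{q\xi}.
\]
\end{theorem}
\begin{proof}
Let $S$ be the supremum in \eqref{second}. Since $\nu_t(q)\ge0=\nu(q)$, we have $f(q)=0$ and $g(q)\ge0$. Dividing $|\nu_t(qx)|^2\le\nu_t(q)\nu_t(x^*x)$ by $t^2$ gives
\[
|f(qx)|^2\le g(q)\nu(x^*x)\qquad(x\in N).
\]
For $a\in M_\hh$ this shows $f(qaq)=0$ and $|f(qap)|^2\le g(q)\nu(a^2)$. If $S<\infty$, then also $|f(pap)|^2\le4S\nu(a^2)$. Hence $\|f\|_\nu\le\sqrt S+\sqrt{g(q)}$. So if $\|f\|_\nu=\infty$, both sides of \eqref{second} are infinite, the left one by Theorem \ref{pyth}.

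Let $\|f\|_\nu<\infty$. Define $\sigma$ by the asserted formula, and put $\theta=g-\omega_\xi-\sigma$. Then $\sigma(p)=0$, $\theta(q\cdot q)=0$, and
\[
\nu_t=\nu_t^f+t^2(\sigma+\theta)+o(t^2).
\]
For $x,b\in N$ let $x_t=x(q-tb)$. Then $x_t(\varphi+t\xi)=tx(q\xi-b\varphi)+O(t^2)$, so that
\[
0\le\lim_{t\to0}t^{-2}\nu_t(x_t^*x_t)=\|x(q\xi-b\varphi)\|^2+\sigma(x^*x).
\]
Since $q\xi\in[N\varphi]$, the form $\sigma$ is positive.

Next we claim that for each $\varepsilon>0$ there is $b\in N$ with
\begin{equation}\label{theta}
\|\theta-\omega_{b\varphi,\varphi}-\omega_{\varphi,b\varphi}\|_1\le\varepsilon .
\end{equation}
Indeed, suppose $x\in N_\hh$ annihilates all forms $\omega_{b\varphi,\varphi}+\omega_{\varphi,b\varphi}$. Taking $b=x$ gives $x\varphi=0$. Hence $x=qxq$ and $\theta(x)=0$. The claim follows by the Hahn--Banach theorem.

Implement $\sigma$ by $\chi$ in a new summand. By \eqref{theta}, the form implemented by $\varphi+t(\xi+\chi)+t^2b\varphi$ differs from $\nu_t$ by at most $\varepsilon t^2+o(t^2)$ in norm. Thus \eqref{ps} gives
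\[
\limsup_{t\to0}\frac{d_B(\nu_t,\nu_t^f+t^2\sigma)}{|t|}\le\sqrt\varepsilon .
\]
So Theorem \ref{point}\,(2) holds. Finally, $\|f\|_\nu^2+\sigma(\mathsf 1)=\|p\xi\|^2+g(q)=S+g(q)$ by \eqref{pxi}.
\end{proof}

\section{The length structure}
\subsection{How often can the Finslerian law fail?}
\begin{theorem}\label{count}
For any curve, the set of parameters $s$ at which it is implementable with $\sigma_s\ne0$ is at most countable.
\end{theorem}
\begin{proof}
For $n,k\in\mathbb N$ let $A_{n,k}$ be the set of those $s$ at which $\gamma$ is implementable, $\kappa(s)\ge2/n$, and
\[
d_B\bigl(\nu_{s+h},(\nu_s)^{f_s}_h+h^2\sigma_s\bigr)\le|h|/n\qquad(|h|\le1/k,\ s+h\in I).
\]
These sets cover the set in question. It suffices to show that each point of $A_{n,k}$ is isolated in $A_{n,k}$. Assume, after a translation, that $0\in A_{n,k}$ is a limit of other points $s\in A_{n,k}$.

Fix $a\in M_\hh$ with $\|\xi-a\varphi\|<1/n$, and put $x_s=q_s(\mathsf 1+sa)$. Since $\nu_s(q_s)=0$, Theorem \ref{point}\,(2) at $0$ and Lemma \ref{basic}\,(2) give $\|q_s(\varphi+s\xi)\|^2=\nu_s^f(q_s)=o(s^2)$. Therefore
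\[
\|x_s\varphi\|\le|s|\,\|\xi-a\varphi\|+o(s).
\]
On the other hand, $\sigma_s$ is carried by $q_s$, so $\sigma_s(x_s^*x_s)^{1/2}\ge\kappa(s)(1-|s|\|a\|)$. The defining inequality at $s$, with $h=-s$, and Lemma \ref{basic}\,(2) give
\[
\|x_s\varphi\|\ge|s|\,\sigma_s(x_s^*x_s)^{1/2}-\|x_s\|\,|s|/n\ge|s|/n-O(s^2).
\]
For small $s$ the two estimates contradict each other.
\end{proof}

\subsection{Horizontal implementations}
A locally absolutely continuous implementation is called \emph{horizontal} if $\dot\varphi_t=\xi(f_t,\varphi_t)$ almost everywhere. This is Uhlmann's parallelity condition \cite{Uhl}. For matrix-valued measures a description of absolutely continuous curves similar to (3) below is in \cite[Lemma 4.6]{MV}. The step (3)$\Rightarrow$(1) uses the Hamilton--Jacobi duality familiar from optimal transport.

\begin{theorem}\label{length}
For a curve $\gamma$ the following are equivalent.
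\begin{enumerate}
\item $\gamma$ is locally absolutely continuous with respect to $d_B$.
\item $\gamma$ has a horizontal implementation.
\item Each function $t\mapsto\nu_t(x)$, $x\in M$, is locally absolutely continuous, $f_t$ exists almost everywhere, and $\|f_t\|_{\nu_t}\le w(t)$ almost everywhere for some $w\in L^1_{\mathrm{loc}}(I)$.
\end{enumerate}
In this case the Finslerian law holds almost everywhere, and the Bures length of $\gamma$ is $\int_I\|f_t\|_{\nu_t}\,dt$.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). The metric derivative $w(t)=\lim_{h\to0}d_B(\nu_{t+h},\nu_t)/|h|$ exists almost everywhere and is locally integrable. It satisfies $d_B(\nu_s,\nu_t)\le\int_s^tw$ for $s<t$, and its integral is the length \cite[Section 1.1]{AGS}. For a finite set $P\subset I$, repeated use of Lemma \ref{basic}\,(1) gives vectors $\varphi_t^P$ implementing $\nu_t$, $t\in P$, with
\begin{equation}\label{chain}
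\|\varphi_t^P-\varphi_s^P\|\le\int_s^tw\qquad(s<t).
\end{equation}
Along a subnet of the finite sets, the forms $\omega_{\varphi_s^P,\varphi_t^P}$ have weak$^*$ limits $K_{s,t}$ for all $s,t\in I$. On formal sums of symbols $x\otimes t$, linear in $x\in M$, put $\langle x\otimes s,y\otimes t\rangle=K_{s,t}(y^*x)$. This form is positive semidefinite and left multiplication by $M$ is bounded for it, since both properties pass to the limit. The GNS construction yields an implementation $\varphi_t=\mathsf 1\otimes t$ which obeys \eqref{chain}.

Being locally absolutely continuous with values in a Hilbert space, $(\varphi_t)$ is differentiable almost everywhere, and $\|\dot\varphi_t\|\le w(t)$ almost everywhere. At such points $\gamma$ is implementable and $w(t)=v(t)$. By Theorem \ref{count}, $v(t)=\|\xi(f_t,\varphi_t)\|$ at all but countably many of them. As $\xi(f_t,\varphi_t)$ is an orthogonal projection of $\dot\varphi_t$, the two vectors agree almost everywhere. This proves (2) and the last assertions.

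(2)$\Rightarrow$(3) holds with $w(t)=\|\dot\varphi_t\|$.

(3)$\Rightarrow$(1). Since $\|f_t\|_1\le2w(t)$, the curve is locally absolutely continuous in norm. We may assume $w>0$. Fix $s<s'$, and put $L=\int_s^{s'}w$ and $u(t)=L^{-1}\int_s^tw$. For invertible $x\in M_+$ let
\[
y_t=(x-\mathsf 1)\bigl(\mathsf 1+u(t)(x-\mathsf 1)\bigr)^{-1}\qquad(s\le t\le s').
\]
Then $\dot y_t=-\dot u\,y_t^2$. By \eqref{norm}, applied to $\dot u\,y_t$, almost everywhere
\[
\frac d{dt}\nu_t(y_t)=f_t(y_t)-\dot u\,\nu_t(y_t^2)\le w^2/\dot u=Lw .
\]
Integration gives $2-\nu_s(x)-\nu_{s'}(x^{-1})\le L^2$. By \eqref{dual}, $d_B(\nu_s,\nu_{s'})\le L$.
\end{proof}

\section{Continuously differentiable implementations}
\subsection{The criterion}
\begin{theorem}\label{global}
A curve $\gamma$ has a $C^1$-implementation if, and only if, it is implementable at each $s\in I$ and, for each $s$ and $t\to s$,
\begin{enumerate}
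\item[(a)] $f_t\to f_s$ in the weak$^*$ topology;
\item[(b)] $\limsup\|f_t\|_{\nu_t}\le v(s)$;
\item[(c)] $f_t(q_s)/(t-s)$ has a finite limit.
\end{enumerate}
In this case $v$ is continuous, and for each $\varepsilon>0$ the set $\{s:\kappa(s)\ge\varepsilon\}$ is locally finite in $I$. The $C^1$-implementation can be chosen with
\begin{equation}\label{almost}
v(t)\le\|\dot\varphi_t\|\le v(t)+\varepsilon\qquad(t\in I).
\end{equation}
If $\kappa=0$ throughout, then every horizontal implementation is of class $C^1$, and \eqref{almost} holds for it with $\varepsilon=0$.
\end{theorem}

The commutative prototype is the classical fact that continuous Fisher information yields differentiability in quadratic mean \cite[Lemma 7.6]{vdV}. In general a horizontal implementation may spiral at the points where $\kappa\neq0$ (Example \ref{spiral}), and it has to be modified there. The proof takes up the next two subsections. We start with necessity.

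\begin{proof}[Proof of necessity]
Let $(\varphi_t)$ be a $C^1$-implementation and $s=0$. Condition (a) is clear. Further, $f_t(q)/t=2\re\langle\dot\varphi_t,q\varphi_t/t\rangle\to2\|q\dot\varphi_0\|^2$, which is (c). For $b\in\pi(M)'_\hh$ the vector $\dot\varphi_t-\ii b\varphi_t$ represents $f_t$ at $\varphi_t$. Hence $\limsup\|f_t\|_{\nu_t}\le\|\dot\varphi_0-\ii b\varphi_0\|$. By \eqref{decomp} and Theorem \ref{point}, the infimum of the right hand side over $b$ is $v(0)$. This is (b).
\end{proof}

\subsection{Local behaviour of horizontal implementations}
In this subsection and the next, $\gamma$ is implementable everywhere and satisfies (a)--(c). Statements made at the parameter $0$ apply at every $s\in I$.

\begin{lemma}\label{ode}
Let $\varphi$ implement $\nu$. Let $t\to0$, $t\ne0$, and $\zeta\to\varphi$, where $\zeta$ implements $\nu_t$. Then $\xi_t=\xi(f_t,\zeta)$ satisfies
\[
\|\xi_t\|\to v(0),\qquad\|\xi_t-\xi\|\to\kappa(0),\qquad p\xi_t\to p\xi,\qquad q\xi_t-q\zeta/t\to0 .
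\]
\end{lemma}
\begin{proof}
First take for $\zeta$ the vectors $\varphi_t$ of \eqref{normal}, and put $\psi=\xi+\chi=p\xi+q\psi$. By (b), $\limsup\|\xi_t\|\le\|\psi\|$. For $a\in M_\hh$, condition (a) says that $\re\langle\xi_t,a\varphi_t\rangle\to\re\langle\xi,a\varphi\rangle$. Since $p\xi\in[M_\hh\varphi]$, it follows that
\[
\re\langle\xi_t,p\xi\rangle\to\|p\xi\|^2 .
\]
Next, $q\varphi_t/t\to q\psi$, so $\nu_t(q)/t^2\to\|q\psi\|^2$. The curve is differentiable in norm, so $f_t(q)$ is the derivative of $\nu_t(q)$. By (c) and l'H\^opital's rule,
\[
2\re\langle\xi_t,q\varphi_t/t\rangle=f_t(q)/t\to2\|q\psi\|^2 .
\]
Together these give $\re\langle\xi_t,\psi\rangle\to\|\psi\|^2$. Hence $\xi_t\to\psi$.

For $x,y\in N$ the number $\|x\xi(f_t,\zeta)-y\zeta\|$ does not depend on the vector $\zeta$ implementing $\nu_t$. For general $\zeta$ we therefore get the first and the last assertion, and also
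\[
\|\xi_t-a\zeta\|\to\|\psi-a\varphi\|,\qquad\|p\xi_t-a\zeta\|\to\|p\xi-a\varphi\|\qquad(a\in N_\hh).
\]
Now use $\zeta\to\varphi$. Let $a\varphi$ approach $\xi$ in the first relation, and $p\xi$ in the second.
\end{proof}

Thus $\|f_t\|_{\nu_t}\to v(s)$ as $t\to s$, $t\ne s$, for every $s$. It follows that $v$ is continuous, and then that $\kappa(t)\to0$ as $t\to s$, $t\ne s$. So the sets $\{\kappa\ge\varepsilon\}$ are locally finite. By (a), (b) and Theorem \ref{length}, horizontal implementations exist. They are locally Lipschitz, with speed $v$ almost everywhere.

For a locally Lipschitz map $\Phi$ into a Hilbert space put
\[
\osc_s(\Phi)=\inf_\psi\ \operatorname*{ess\,lim\,sup}_{t\to s}\|\dot\Phi_t-\psi\| .
\]
This is a seminorm, dominated by $\operatorname{ess\,sup}\|\dot\Phi_t\|$. It is unchanged if the space is enlarged, or if $\Phi$ is multiplied by a family of unitaries which is $C^1$ in norm. If $\osc_s(\Phi)=0$ for all $s$, then $\dot\Phi$ has an essential limit at each point. This limit is a continuous version of $\dot\Phi$, and so $\Phi$ is of class $C^1$.

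Call a locally Lipschitz implementation \emph{admissible} if $\osc_s(\Phi)\le\kappa(s)$ for all $s$. By Lemma \ref{ode}, horizontal implementations are admissible. This proves the last sentence of Theorem \ref{global}.

\subsection{Patching implementations}
Let $\Phi,\Psi$ be admissible implementations in $\cH$, and let $\vartheta$ be a smooth real function. In $\cH\oplus\cH$ put
\begin{equation}\label{patch}
\Gamma=\bigl(\cos^2\vartheta\,\Phi+\sin^2\vartheta\,\Psi\bigr)\oplus\sin\vartheta\cos\vartheta\,(\Psi-\Phi).
\end{equation}
This is the image of $\cos\vartheta\,\Phi\oplus\sin\vartheta\,\Psi$ under a rotation through the angle $\vartheta$, which commutes with $\pi\oplus\pi$. Hence $\Gamma$ is an implementation. It is admissible, because
\[
\osc_s(\Gamma)^2\le\cos^2\vartheta(s)\,\osc_s(\Phi)^2+\sin^2\vartheta(s)\,\osc_s(\Psi)^2 .
\]
Identify $\cH$ with $\cH\oplus0$. Then $\Gamma=\Phi$ where $\vartheta=0$, and $\Gamma=\Psi$ where $\vartheta=\pi/2$. Since $\Gamma-\Phi=\sin^2\vartheta\,(\Psi-\Phi)\oplus\sin\vartheta\cos\vartheta\,(\Psi-\Phi)$, we have
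\begin{equation}\label{patchest}
\|\dot\Gamma-\dot\Phi\|\le|\dot\vartheta|\,\|\Psi-\Phi\|+\|\dot\Psi-\dot\Phi\|\quad\text{almost everywhere}.
\end{equation}

\begin{lemma}\label{local}
Let $\varphi$ implement $\nu$, and let $\varepsilon>0$. After enlargement there is an admissible implementation $\Psi$ with $\Psi_0=\varphi$ such that $\dot\Psi_t$ has the essential limit $\xi+\chi$ at $0$, with $\chi$ as in \eqref{normal}. It can be chosen to be horizontal for $|t|\ge\varepsilon$ and to satisfy $\|\dot\Psi_t\|\le v(t)+\varepsilon$ almost everywhere.
\end{lemma}
\begin{proof}
We treat $t>0$; the other side is handled in the same way. Take $\varphi_t$ from \eqref{normal}, and put $\psi=\xi+\chi$ and $t_k=2^{-k}$ for large $k$. By identification of vectors there are horizontal implementations $\Psi^k$ with $\Psi^k_{t_k}=\varphi_{t_k}$, all in one enlargement.

The following limits are for $k\to\infty$ and are essentially uniform on $[t_{k+1},t_{k-1}]$. Since $v$ is locally bounded, $\Psi_t^k\to\varphi$. By Lemma \ref{ode},
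\[
p\dot\Psi_t^k\to p\xi,\qquad t\,\frac d{dt}\bigl(q\Psi_t^k/t\bigr)=q\dot\Psi_t^k-q\Psi_t^k/t\to0 .
\]
Integrating the second relation from $t_k$ gives $q\Psi_t^k/t=q\varphi_{t_k}/t_k+o(1)\to q\psi$. Hence $\dot\Psi_t^k\to\psi$, and consequently $\Psi_t^k=\varphi+t\psi+o(t_k)$.

For $k\ge k_0$, pass from $\Psi^{k+1}$ to $\Psi^k$ on $[t_{k+1},t_k]$ by means of \eqref{patch}. Use a function $\vartheta$ which is constant near the end points and obeys $|\dot\vartheta|\le4/t_k$. For $t\ge t_{k_0}$ use $\Psi^{k_0}$. The resulting implementation $\Psi$ is admissible at all $s>0$ and tends to $\varphi$ as $t\to0$. By \eqref{patchest}, $\dot\Psi_t$ has the essential limit $\psi$. As $\|\psi\|=v(0)$ and $v$ is continuous, the remaining requirements hold for large $k_0$.
\end{proof}

\begin{lemma}\label{repair}
Let $\Phi$ be admissible, let $\kappa(s)>0$, and let $U$ be a neighbourhood of $s$. After enlargement there is an admissible $\tilde\Phi$ which equals $\Phi$ outside $U$, satisfies $\osc_s(\tilde\Phi)=0$, and obeys
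\[
\Bigl\|\frac d{dt}(\tilde\Phi-\Phi)\Bigr\|\le40\,\kappa(s)\quad\text{almost everywhere}.
\]
\end{lemma}
\begin{proof}
Let $s=0$, $\kappa=\kappa(0)$ and $\varphi=\Phi_0$. There is $\psi'$ with $\|\dot\Phi_t-\psi'\|\le2\kappa$ almost everywhere near $0$. Let $\eta$ be a weak cluster point of $(\Phi_t-\varphi)/t$ as $t\to0$. Then $\|\eta-\psi'\|\le2\kappa$, and $\eta$ represents $f$ by \eqref{weak}. Decompose $\eta=\xi+\eta_1+\eta_2$ according to \eqref{decomp}. By \eqref{limit},
\[
\|q\xi\|^2+\|\eta_2\|^2=\|q\eta\|^2\le\lim_{t\to0}\nu_t(q)/t^2=\|q\xi\|^2+\kappa^2 .
\]
So $\|\eta_2\|\le\kappa$. Choose $b\in\pi(M)'_\hh$ with $\|\eta_1-\ii b\varphi\|\le\kappa$. Then
\[
\|\dot\Phi_t-\xi-\ii b\varphi\|\le6\kappa\quad\text{almost everywhere near }0 .
\]

Take $\Psi$ from Lemma \ref{local}, and extend $b$ by zero to the enlargement. The implementation $\Xi_t=e^{\ii tb}\Psi_t$ is admissible, $\Xi_0=\varphi$, and $\dot\Xi_t$ has the essential limit $\xi+\chi+\ii b\varphi$ at $0$. Since $\|\chi\|=\kappa$, there is $\delta>0$ with $[-2\delta,2\delta]\subset U$ such that on this interval
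\[
\|\dot\Xi-\dot\Phi\|\le8\kappa\quad\text{almost everywhere},\qquad\|\Xi-\Phi\|\le16\kappa\delta .
\]
Apply \eqref{patch} to $\Phi$ and $\Xi$, with $\vartheta=\pi/2$ for $|t|\le\delta$, $\vartheta=0$ for $|t|\ge2\delta$, and $|\dot\vartheta|\le2/\delta$. The bound follows from \eqref{patchest}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{global}]
Choose $n_0$ with $80\cdot2^{-n_0}\le\varepsilon/2$. Divide $I$ into a locally finite family of intervals, each containing at most one point with $\kappa>2^{-n_0}$, and that in its interior. On an interval with such a point take the implementation of Lemma \ref{local}, chosen to be horizontal near the end points. On the other intervals take a horizontal implementation. Identify the vectors successively at the division points. The result is horizontal near the division points. It is therefore an admissible implementation $\Phi^{n_0}$, with $\osc_s(\Phi^{n_0})=0$ whenever $\kappa(s)>2^{-n_0}$. We can arrange that $\|\dot\Phi^{n_0}\|\le v+\varepsilon/2$ almost everywhere.

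Suppose that $\Phi^n$ is admissible and that $\osc_s(\Phi^n)=0$ whenever $\kappa(s)>2^{-n}$. Apply Lemma \ref{repair} at all points with $2^{-n-1}<\kappa\le2^{-n}$. Use a locally finite family of disjoint closed intervals of length at most one which avoid the points with $\kappa>2^{-n}$. This gives $\Phi^{n+1}$ with the corresponding properties. Both $\Phi^{n+1}-\Phi^n$ and its derivative are bounded by $40\cdot2^{-n}$.

In the completed union of the Hilbert spaces, the $\Phi^n$ and their derivatives therefore converge uniformly, the latter outside a null set. The limit $\Phi$ is an implementation with $\osc_s(\Phi)=\lim_n\osc_s(\Phi^n)$. This number is zero for every $s$: by admissibility if $\kappa(s)=0$, and by construction otherwise. So $\Phi$ is of class $C^1$. The upper bound in \eqref{almost} holds almost everywhere, and by continuity everywhere. The lower bound is true for every differentiable implementation.
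\end{proof}

\subsection{Curves with Dini continuous second derivative}
The estimate in the next proof plays the part of Glaeser's inequality \cite{Gla} for non-negative functions. The Dini condition is used to dominate all Taylor remainders by one small positive form.

\begin{theorem}\label{smooth}
Let $\gamma$ be of class $C^2$ in the norm of $M^*$. Suppose that on each compact subinterval $\|\nu_t''-\nu_s''\|_1\le m(|t-s|)$, for some non-decreasing $m$ satisfying \eqref{dini}. Then $\gamma$ has a $C^1$-implementation, and all conclusions of Theorem \ref{global} hold. The Bures speed is given by
\[
v(t)^2=\sup_{a\in(p_tNp_t)_\hh}\bigl(f_t(a)-\nu_t(a^2)\bigr)+\tfrac12\nu_t''(q_t),
\]
and it is finite and continuous.
\end{theorem}
\begin{proof}
Put $g_t=\nu_t''/2$, and fix $t$ with $[t-\delta,t+\delta]$ inside one of the compact subintervals. For $0<|h|\le\delta$ let
\[
R(h)=h^{-2}(\nu_{t+h}-\nu_t-hf_t)-g_t .
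\]
Then $\|R(h)\|_1\le m(|h|)$, and
\[
R'(h)=\frac2h\Bigl(\int_0^1(g_{t+uh}-g_t)\,du-R(h)\Bigr),\qquad\|R'(h)\|_1\le\frac{4m(|h|)}{|h|}.
\]
The map $\mu\mapsto|\mu|$ is norm continuous \cite[Proposition III.4.10]{Tak}. So the Bochner integral $r=\int_{-\delta}^\delta|R'(h)|\,dh$ exists. It is a positive form, and
\[
\|r\|_1\le\beta(\delta):=8\int_0^\delta\frac{m(u)}u\,du .
\]
Since $R(h)=\int_0^hR'\le r$ and $\nu_{t+h}\ge0$, we obtain
\begin{equation}\label{quad}
\nu_t+hf_t+h^2(g_t+r)\ge0\qquad(|h|\le\delta).
\end{equation}

Let $0<\varepsilon\le1$ and $K=2/\delta$. For real $\lambda$ with $|\lambda|>K$, put $h=-(1+\varepsilon)/\lambda$ in \eqref{quad} and multiply by $\lambda^2/(1+\varepsilon)$. This gives the inequality of forms
\begin{equation}\label{large}
\lambda f_t-\lambda^2\nu_t\le(1+\varepsilon)(g_t+r)-\tfrac12\varepsilon K^2\nu_t .
\end{equation}
Every element of $M_\hh$ is a norm limit of elements $\sum_j\lambda_je_j\in N_\hh$ with finitely many spectral projections $e_j$. Evaluate \eqref{large}, with $\lambda=\lambda_j$, on those $e_j$ for which $|\lambda_j|>K$, and add. It follows that
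\begin{equation}\label{glaeser}
\|f_t\|_{\nu_t}^2\le W_K(t)+2\beta(2/K),
\end{equation}
where
\[
W_K(t)=\sup_{a,e}\Bigl\{f_t(a)-\nu_t(a^2)+(1+\varepsilon)g_t(e)-\tfrac12\varepsilon K^2\nu_t(e)\Bigr\}.
\]
The supremum extends over the projections $e\in N$ and the $a\in N_\hh$ with $\|a\|\le K$ and $ea=0$. The function $W_K$ is finite and continuous, because $\nu_t$, $f_t$ and $g_t$ are norm continuous. In particular $\|f_t\|_{\nu_t}<\infty$ for all $t$. By Theorem \ref{twice} the curve is implementable everywhere, and the formula for $v$ holds.

Conditions (a) and (c) of Theorem \ref{global} are satisfied, since $t\mapsto f_t$ is differentiable and $f_s(q_s)=0$. It remains to check (b), say at $s=0$. For $a,e$ as above,
\[
f(a)-\nu(a^2)=2\re\langle(\mathsf 1-e)\xi,a\varphi\rangle-\|a\varphi\|^2\le\|(\mathsf 1-e)\xi\|^2 .
\]
Write $g=\omega_\xi+\sigma+\theta$ and choose $b$ as in \eqref{theta}. Then
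\[
g(e)\le\|e\xi\|^2+\sigma(\mathsf 1)+\varepsilon+2\|b\varphi\|\,\nu(e)^{1/2}.
\]
Add these estimates and maximize over the value of $\nu(e)$. The result is
\[
W_K(0)\le v(0)^2+\varepsilon(1+\|g\|_1)+\frac{2\|b\varphi\|^2}{\varepsilon K^2}.
\]
Now let $t\to0$ in \eqref{glaeser}, then $K\to\infty$, and finally $\varepsilon\to0$. This gives (b).
\end{proof}

\section{Conclusions, examples and applications}
\subsection{Density operators}
\begin{corollary}
Let $(\varrho_t)$ be a curve of density operators of arbitrary, possibly varying, rank on a separable infinite dimensional Hilbert space $\mathcal K$. Suppose it is of class $C^2$ in trace norm, with locally Dini continuous second derivative. Then $\varrho_t=c_tc_t^*$ for a $C^1$-curve $(c_t)$ of Hilbert--Schmidt operators. In an eigenbasis $(e_j)$ of $\varrho_t$, with eigenvalues $\lambda_j$,
\[
v(t)^2=\frac12\sum_{\lambda_j,\lambda_k>0}\frac{|\langle\varrho_t'e_k,e_j\rangle|^2}{\lambda_j+\lambda_k}+\frac12\sum_{\lambda_j=0}\langle\varrho_t''e_j,e_j\rangle,
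\]
and this is a finite continuous function of $t$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{smooth} to $M=\mathsf B(\mathcal K)$. The subrepresentation generated by the vectors $\varphi_t$ is normal and separable. It therefore embeds into the action of $M$ by left multiplication on the Hilbert--Schmidt operators. All forms involved are normal, so the supports may be taken in $M$. The supremum in the formula for $v$ is then evaluated entry by entry.
\end{proof}

\subsection{Sharpness of the results}
\begin{example}\label{sharp}
Let $\dim M=\infty$. Let $m$ be a concave non-decreasing modulus of continuity for which \eqref{dini} fails. There are $C^2$-curves with $\|\nu_t''-\nu_s''\|_1\le Cm(|t-s|)$ of each of the following kinds.
\begin{enumerate}
\item $\|f\|_\nu=\infty$, so that the curve is not implementable at $0$.
\item The curve is implementable everywhere, but $v$ is discontinuous at $0$, so that there is no $C^1$-implementation.
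\end{enumerate}
\end{example}
\begin{proof}
Choose mutually orthogonal non-zero projections $e_{k,\pm}\in N$, $k\in\mathbb N$, and states $\varrho_{k,\pm}$ of $M$ with $\varrho_{k,\pm}(e_{k,\pm})=1$. Let $\phi$ be smooth and odd, with $|\phi|\le\frac12$, $\phi(u)=u/4$ for $|u|\le\frac12$, and $\phi$ constant on $[1,\infty)$. Put $m_k=m(2^{-k})$, so that $\sum m_k=\infty$. With a normalizing constant $c$, let
\[
\nu_t=c\sum_k\sum_\pm4^{-k}m_k\Bigl(1\pm\phi\bigl(2^k(t-t_k)\bigr)\Bigr)\varrho_{k,\pm}.
\]
For (1) take all $t_k=0$. For (2) choose disjoint finite sets $B_n\subset\{n+3,n+4,\dots\}$ with $\sum_{k\in B_n}m_k\ge1$. Sum only over $k\in\bigcup_nB_n$, and take $t_k=2^{-n}$ for $k\in B_n$.

The second derivative of the $k$-th term has norm $O(m_k)$ and vanishes unless $2^{-k-1}<|t-t_k|<2^{-k}$. In both cases these sets are disjoint. So the curve is $C^2$, and at most two terms contribute to $\nu_t''-\nu_s''$. Each contributes at most a constant times
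\[
m_k\min(1,2^k|t-s|)\le m(|t-s|),
\]
where monotonicity and concavity of $m$ were used. Testing with finite linear combinations of the $e_{k,\pm}$ gives
\[
\|f_t\|_{\nu_t}^2\ge\frac c{32}\sum_{k:\,t_k=t}m_k .
\]
This proves (1). In case (2) only finitely many coefficients vary near each $t\ne0$, and their square roots give a smooth local implementation. At $0$ both derivatives vanish, so by Theorem \ref{twice} the curve is implementable with $v(0)=0$. But $v(2^{-n})^2\ge c/32$ for all $n$.
\end{proof}

\begin{example}
In Theorem \ref{twice} the second order expansion cannot be replaced by a Lipschitz condition on the first derivative, even at a faithful normal state with $f=0$.
\end{example}
\begin{proof}
Let $0\le\phi\le1$ be smooth and supported in $[\frac12,1]$, with $\phi(\frac34)=1$. On $\ell^\infty(\mathbb N_0)$ give the point $k\ge1$ the mass $16^{-k}+4^{-k}\phi(2^kt)$, and give the remaining mass to $0$. The derivative of this curve is Lipschitz, and $f=0$. We have $D_t=0$ for $t=2^{-k}$, whereas $\liminf D_t\ge\frac43$ along $t=\frac34\,2^{-k}$. So $\lim D_t$ does not exist. Theorem \ref{pyth} still applies to this curve.
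\end{proof}

\begin{example}
Every countable set $\{t_k\}\subset(0,1)$ occurs as the exceptional set of Theorem \ref{count}, already for a quadratic polynomial curve.
\end{example}
\begin{proof}
On $\ell^\infty(\mathbb N_0)$ give the point $k\ge1$ the mass $4^{-k}(t-t_k)^2$, for $0<t<1$, and give the remaining mass to $0$. By Theorem \ref{twice}, $\kappa(t_k)=2^{-k}$, and $\kappa=0$ elsewhere.
\end{proof}

\begin{example}\label{spiral}
In \eqref{almost} one cannot always take $\varepsilon=0$, not even for $M=\mathsf M_2(\mathbb C)\oplus\mathbb C$.
\end{example}
\begin{proof}
For $0<|t|<\frac13$ put $s=\log(1/|t|)$, $\alpha=s^{-1/2}$ and $u=(\cos\alpha,e^{\ii s}\sin\alpha)$. Since $(tu)'=u-du/ds\to(1,0)$, the vectors $tu\oplus\sqrt{1-t^2}$ form a $C^1$-implementation of a curve $\gamma$ on $(-\frac13,\frac13)$.

A $C^1$-implementation of $\gamma$ with speed $v$ would be horizontal, by Theorem \ref{count}. For $t>0$ its component belonging to $\mathsf M_2(\mathbb C)$ has the form $tu\otimes w$ with a unit vector $w=w(s)$. Horizontality says that the derivative of this component lies in $\mathbb C^2\otimes w$ and has a real scalar product with $u\otimes w$. This means $dw/ds=-\ii\sin^2\!\alpha\;w$. As $\int^\infty\sin^2\alpha\,ds=\infty$, the difference quotient $u\otimes w$ has no limit for $t\to0$. This is a contradiction.
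\end{proof}

\begin{remark}
The curve of Example \ref{spiral} does not satisfy the Dini condition. It is not decided here whether $\varepsilon=0$ can always be achieved under the hypothesis of Theorem \ref{smooth}. By Theorem \ref{global} it can if $\kappa$ vanishes identically, for instance along such a curve of faithful normal states on a $\mathsf W^*$-algebra.
\end{remark}

\end{document}
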